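\documentclass{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hypertexnames=false]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cl}{\mathrm{cl}}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem*{MainA}{Theorem~\ref{thm:ideal}}
\newtheorem*{MainB}{Theorem~\ref{thm:ten}}
\newtheorem*{MainC}{Theorem~\ref{thm:tower}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Question}[Theorem]{Question}
\newtheorem{Remark}[Theorem]{Remark}

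\begin{document}

\title{Symbolic Powers and Resurgence of Ideal Clique Clutters of Perfect Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mart\'inez-Bernal, O'Shea, and Villarreal conjectured that if the clutter of maximal cliques of a perfect graph is ideal, then it has the max-flow min-cut property. In algebraic terms, if the clique ideal of a perfect graph has asymptotic resurgence one, then its symbolic and ordinary powers should coincide. We disprove this conjecture. We attach a perfect graph to every subset of a hypercube and determine exactly when its clique clutter is ideal. This yields a counterexample on ten vertices, all of whose symbolic powers we compute. It also yields a counterexample without the K\H{o}nig property, and one without a $Q_6$ minor.

We then show that the conjecture does not even hold approximately. For every $k\ge 1$ we construct a perfect graph whose clique ideal $I$ has asymptotic resurgence one, has resurgence exactly $2^{k-1}$, and satisfies $I^{(2^k)}\not\subseteq I^2$.
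\end{abstract}

\maketitle

\section{Introduction}

Let $I$ be a squarefree monomial ideal in a polynomial ring over a field $\KK$. Its ordinary powers, their integral closures, and its symbolic powers are related by
\begin{equation}\label{eq:chain}
I^s\subseteq \overline{I^s}\subseteq I^{(s)}.
\end{equation}
Both containments have a meaning in combinatorial optimization. The supports of the minimal generators of $I$ form a \textit{clutter} $\C$, that is, a family of sets none of which contains another. The second containment in \eqref{eq:chain} is an equality for all $s$ exactly when $\C$ is \textit{ideal}, which means that its set covering polyhedron has integral vertices. Both are equalities for all $s$ exactly when $\C$ has the \textit{max-flow min-cut property}~\cite{GVV}, in which case $\C$ is also called \textit{Mengerian}.

The distance between the two ends of \eqref{eq:chain} is measured by the \textit{resurgence} of Bocci--Harbourne~\cite{BH} and the \textit{asymptotic resurgence} of Guardo--Harbourne--Van Tuyl~\cite{GHV}:
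\[
\rho(I)=\sup\left\{\frac sr : I^{(s)}\not\subseteq I^r\right\},\qquad
\widehat\rho(I)=\sup\left\{\frac sr : I^{(st)}\not\subseteq I^{rt}\text{ for all }t\gg0\right\}.
\]
Here $s$ and $r$ range over the positive integers. By work of DiPasquale--Francisco--Mermin--Schweig~\cite{DFMS}, the clutter $\C$ is ideal if and only if $\widehat\rho(I)=1$.

Ideal clutters need not be Mengerian. The standard example is $Q_6$, whose members are the edge sets of the four triangles of $K_4$ (see~\cite{Sey,Cor}). It is a central problem to find additional hypotheses under which idealness does imply the max-flow min-cut property. The Conforti--Cornu\'ejols conjecture~\cite[Conjecture~1.6]{Cor} proposes one such hypothesis, and the theorem of Cornu\'ejols--Guenin--Margot on diadic clutters~\cite{CGM} provides another.

For set packing polytopes there is no such gap. By the theory of perfect graphs~\cite{Lov}, an integral set packing system is totally dual integral, and the clutters which give such systems are the clutters $\cl(G)$ of maximal cliques of perfect graphs $G$. In this paper we settle the following conjecture, which predicts that perfection closes the gap for set covering as well.

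\begin{Conjecture}[Mart\'inez-Bernal--O'Shea--Villarreal {\cite[Conjecture~1.1]{MOV}}]\label{conj:MOV}
Let $G$ be a perfect graph. If $\cl(G)$ is ideal, then $\cl(G)$ is Mengerian.
\end{Conjecture}

Villarreal~\cite[Corollary~2.9]{Vil} proved this when all maximal cliques of $G$ have the same size. Dupont--Villarreal~\cite{DV} proved that $\cl(G)$ is Mengerian for every comparability graph. In~\cite{MOV} the conjecture is proved for Meyniel graphs and is checked by computer on many examples. By a theorem of Ho\`ang~\cite{Hoang}, Meyniel graphs are those in which every vertex of every induced subgraph lies in a stable set meeting all maximal cliques of that subgraph.

We show that Conjecture~\ref{conj:MOV} is false. We now describe the construction and our main results, writing $I(G)$ for the ideal of $\cl(G)$. The maximal cliques of the complete $n$-partite graph $K_{2,\dots,2}$ are indexed by the points of the cube $\{0,1\}^n$. For $U\subseteq\{0,1\}^n$, let $G_U$ be obtained by adding, for each $u\in U$, a new vertex adjacent to the clique indexed by $u$. Every $G_U$ is perfect. In Section~\ref{sec:cube} we decide which of these graphs satisfy the hypothesis of Conjecture~\ref{conj:MOV}.

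\begin{MainA}
Let $n\ge2$ and $U\subseteq\{0,1\}^n$. Then $\cl(G_U)$ is ideal if and only if every point of $U$ has at most two neighbors in $U$.
\end{MainA}

This condition is local, while there is a global obstruction to the max-flow min-cut property, coming from antipodal points. In Section~\ref{sec:counter} we exploit this difference. The simplest case is an octahedron with a tetrahedron attached to every second face.

\begin{MainB}
Let $U$ be the set of points of odd weight in $\{0,1\}^3$, let $\Gamma=G_U$, and let $I=I(\Gamma)$. Then $\Gamma$ is a perfect graph on ten vertices, and $\cl(\Gamma)$ is ideal but not Mengerian. More precisely, if $m$ is the product of the six variables of $K_{2,2,2}$, then for every $s\ge2$,
\[
I^{(s)}=\overline{I^s}=I^s+mI^{s-2}\ne I^s .
\]
\end{MainB}

The maximal cliques of $\Gamma$ have three or four vertices, and $\Gamma$ is strongly perfect. Thus Villarreal's theorem does not extend to two consecutive clique sizes, and the theorem on Meyniel graphs does not extend to strongly perfect graphs. We also rule out two natural repairs of the conjecture. Its conclusion cannot be weakened to the K\H{o}nig property (Proposition~\ref{prop:konig}), and it is not enough to exclude $Q_6$ as a minor (Proposition~\ref{prop:noQ6}).

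For $\Gamma$ the failure is mild, since $I^{(s+1)}\subseteq I^s$ for all $s$. In Section~\ref{sec:tower} we amplify it by substitution and compute the resulting resurgence.

\begin{MainC}
For every $k\ge1$ there is a strongly perfect, weakly chordal graph $H_k$ such that $\cl(H_k)$ is ideal and $I=I(H_k)$ satisfies
\[
I^{(2^k)}\not\subseteq I^2,\qquad \widehat\rho(I)=1,\qquad \rho(I)=2^{k-1}.
\]
\end{MainC}

In particular, for ideal clique clutters of perfect graphs, the weighted covering number is not bounded by any function of the weighted packing number.

Our construction builds on earlier ideas. Deleting the new vertices from $\cl(G_U)$ leaves the \textit{cuboid} of $\{0,1\}^n\setminus U$. Such clutters were studied by Flores-M\'endez--Gitler--Reyes~\cite{FGR}, Abdi--Cornu\'ejols--Pashkovich~\cite{ACP}, and Abdi--Cornu\'ejols--Guri\v{c}anov\'a--Lee~\cite{ACGL}. For cuboids it is known that the degree condition in Theorem~\ref{thm:ideal} implies idealness (see~\cite{CL,ACGL}), and the two cuboids behind our examples are known ideal clutters which do not pack. What we add is that the missing points can be restored, which makes the clutter perfect, without losing either idealness or the obstruction to packing. Gluing along cliques was used in a different way by Charbit--Penev--Thomass\'e--Trotignon~\cite{CPTT} to produce perfect graphs of large clique-chromatic number. Substitution of graphs and composition of clutters are classical operations; see~\cite{Lov} for the former.

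Section~\ref{sec:remarks} contains some closing remarks.

\section{Background}

We use the following notation throughout.
\begin{itemize}
\item $\NN=\{0,1,2,\dots\}$ and $[n]=\{1,\dots,n\}$.
\item For a finite set $V$ and $w\in\NN^V$, we put $z^w=\prod_{v\in V}z_v^{w(v)}\in\KK[z_v:v\in V]$.
\item For $A\subseteq V$, the indicator vector of $A$ is $\chi_A$, and $w(A)=\sum_{v\in A}w(v)$.
\end{itemize}

\subsection{Packing and covering in clutters}
Let $\C$ be a nonempty clutter of nonempty subsets of $V$. A \textit{cover} is a subset of $V$ meeting every member of $\C$. For $w\in\RR^V_{\ge0}$, a \textit{fractional $w$-packing} is a vector $\lambda\in\RR_{\ge0}^{\C}$ with $\sum_C\lambda_C\chi_C\le w$. Its \textit{value} is $\sum_C\lambda_C$, and its \textit{load} at $v$ is $\sum_{C\ni v}\lambda_C$. It is a \textit{$w$-packing} if $\lambda$ is integral.

We write $\tau_w$ for the minimum of $w(B)$ over all covers $B$. We write $\nu^*_w$ for the largest value of a fractional $w$-packing, and $\nu_w$ for the largest value of a $w$-packing. Then $\nu_w\le\nu_w^*\le\tau_w$. The clutter is \textit{Mengerian} if $\nu_w=\tau_w$ for all $w\in\NN^V$, and it has the \textit{K\H{o}nig property} if this holds for $w=\chi_V$. It is \textit{ideal} if all vertices of
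\[
Q(\C)=\{y\in\RR^V_{\ge0}: y(C)\ge1\text{ for all }C\in\C\}
\]
are integral. For disjoint $D,Z\subseteq V$, the \textit{minor} $\C\backslash D/Z$ is the clutter on $V\setminus(D\cup Z)$ formed by the minimal sets in $\{C\setminus Z: C\in\C,\ C\cap D=\emptyset\}$.

The next three statements are standard, and we include their short proofs.

\begin{Lemma}\label{lem:ideal}
The following are equivalent.
\begin{enumerate}[(a)]
\item $\C$ is ideal.
\item For every $y\in Q(\C)$ there is a random cover $B$ with $\PP(v\in B)\le y(v)$ for all $v\in V$.
\item $\tau_w=\nu_w^*$ for all $w\in\NN^V$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The convex hull of the integral points of $Q(\C)$ is $P=\mathrm{conv}\{\chi_B:B\text{ a cover}\}+\RR^V_{\ge0}$. Both (a) and (b) say that $P=Q(\C)$. These rational polyhedra have recession cone $\RR^V_{\ge0}$, so they coincide if and only if every $w\in\NN^V$ has the same minimum on both. The two minima are $\tau_w$ and, by linear programming duality, $\nu_w^*$.
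\end{proof}

\subsection{Powers of the associated ideal}
The ideal of $\C$ is $I=\langle z^{\chi_C}:C\in\C\rangle$.

\begin{Lemma}\label{lem:dict}
For $w\in\NN^V$ and an integer $s\ge1$,
\[
z^w\in I^s\iff \nu_w\ge s,\qquad
z^w\in\overline{I^s}\iff\nu_w^*\ge s,\qquad
z^w\in I^{(s)}\iff\tau_w\ge s .
\]
\end{Lemma}
\begin{proof}
The first equivalence is the definition of $I^s$. The second follows from it, because $z^w\in\overline{I^s}$ if and only if $z^{tw}\in I^{ts}$ for some $t\ge1$, and $\nu_w^*$ is attained by a rational vector. The third follows from $I^{(s)}=\bigcap_B\langle z_v:v\in B\rangle^s$, where $B$ runs over the minimal covers.
\end{proof}

\begin{Corollary}\label{cor:rho}
We have $\displaystyle\rho(I)=\sup_{w\in\NN^V}\frac{\tau_w}{\nu_w+1}$. If $\C$ is ideal, then $\widehat\rho(I)=1$.
\end{Corollary}
\begin{proof}
By Lemma~\ref{lem:dict}, $I^{(s)}\not\subseteq I^r$ if and only if some $w$ has $s\le\tau_w$ and $r\ge\nu_w+1$. This gives the formula for $\rho(I)$.

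If $\C$ is ideal, rounding down an optimal fractional packing gives $\nu_w\ge\tau_w-|\C|$. Hence $I^{(st)}\subseteq I^{rt}$ whenever $s>r$ and $t\ge|\C|$. If $s<r$, then $I^{st}\not\subseteq I^{rt}$, so $I^{(st)}\not\subseteq I^{rt}$ for all $t\ge1$. Thus $\widehat\rho(I)=1$.
\end{proof}

\subsection{Perfect graphs}
Graphs are finite, simple, and have at least one vertex. We write $\tau_w(G)$, $\nu_w^*(G)$, and $\nu_w(G)$ for the parameters of $\cl(G)$.

A graph is \textit{perfect} if the chromatic number of each induced subgraph equals its clique number. It is \textit{strongly perfect} if each induced subgraph has a stable set meeting all of its maximal cliques. Removing such a set lowers the clique number, so strongly perfect graphs are perfect. A graph is \textit{weakly chordal} if neither it nor its complement has an induced cycle of length at least five.

\section{Perfect graphs from subsets of the cube}\label{sec:cube}

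In this section we define the graphs $G_U$, prove that they are perfect, and determine when their clique clutters are ideal. Two points of $\{0,1\}^n$ are \textit{neighbors} if they differ in exactly one coordinate, and \textit{antipodal} if they differ in all coordinates. The unit vectors are $e_1,\dots,e_n$.

\begin{Definition}\label{def:GU}
Let $n\ge2$ and $U\subseteq\{0,1\}^n$. The graph $G_U$ has \textit{literals} $x_{i,0},x_{i,1}$ for $i\in[n]$, and \textit{guards} $g_u$ for $u\in U$. Put
\[
P_i=\{x_{i,0},x_{i,1}\}\quad(i\in[n]),\qquad T_v=\{x_{1,v_1},\dots,x_{n,v_n}\}\quad(v\in\{0,1\}^n).
\]
Two literals are adjacent if they lie in different pairs $P_i$. The neighborhood of $g_u$ is $T_u$.
\end{Definition}

There is exactly one maximal clique of $G_U$ for each $v\in\{0,1\}^n$, namely
\[
C_v=\begin{cases}T_v\cup\{g_v\}&\text{if }v\in U,\\ T_v&\text{if }v\notin U.\end{cases}
\]
Applying a symmetry of the cube to $U$ does not change the isomorphism type of $G_U$.

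\begin{Proposition}\label{prop:perfect}
Every graph $G_U$ is strongly perfect and weakly chordal.
\end{Proposition}
\begin{proof}
Let $H$ be an induced subgraph. If $H$ has no literal, then $V(H)$ is stable and meets all maximal cliques. Otherwise choose $i$ so that $A=P_i\cap V(H)$ is nonempty. Let $A'$ consist of $A$ together with the guards of $H$ having no neighbor in $A$. This set is stable.

Let $K$ be a maximal clique of $H$. If $K$ has no guard, then it meets $A$ by maximality. If $K$ contains a guard $g$, then $K$ contains all neighbors of $g$ in $H$, as they form a clique. So either $K$ meets $A$ or $g\in A'$. Thus $A'$ meets every maximal clique of $H$.

In a cycle of length at least five, and in its complement, every vertex has two nonadjacent neighbors. An induced copy of either graph therefore contains no guard. Both graphs contain an induced path on four vertices, and $K_{2,\dots,2}$ does not. Hence $G_U$ is weakly chordal.
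\end{proof}

\begin{Theorem}\label{thm:ideal}
Let $n\ge2$ and $U\subseteq\{0,1\}^n$. Then $\cl(G_U)$ is ideal if and only if every point of $U$ has at most two neighbors in $U$.
\end{Theorem}
\begin{proof}
Assume first that every point of $U$ has at most two neighbors in $U$. We verify Lemma~\ref{lem:ideal}(b). Let $y\in Q(\cl(G_U))$, and put
\[
\mu_i=\min\{y(x_{i,0}),y(x_{i,1})\},\qquad \mu=\mu_1+\dots+\mu_n .
\]
Each pair $P_i$ meets every maximal clique exactly once, and in particular is a cover. If $\mu\ge1$, we take $B=P_i$ with probability $\mu_i/\mu$. If $\mu<1$, we write
\[
y=\sum_{i=1}^n\mu_i\chi_{P_i}+(1-\mu)y' .
\]
Then $y'\ge0$ and $y'(C_v)=(y(C_v)-\mu)/(1-\mu)\ge1$ for all $v$. It suffices to find a random cover for $y'$, since we can then mix it with the covers $P_i$. The vector $y'$ vanishes on at least one literal of each pair. Replacing $y$ by $y'$ and applying a symmetry of the cube, we may assume that $y(x_{i,0})=0$ for all $i$.

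Since $y(T_0)=0$ and $y(C_0)\ge1$, the origin lies in $U$. Likewise, if $y(x_{i,1})<1$, then $y(T_{e_i})<1$ and so $e_i\in U$. By hypothesis this happens for at most two indices $i$. After permuting coordinates, we have $y(x_{i,1})\ge1$ for all $i\ge3$. Put
\[
a=\min\{1,y(x_{1,1})\},\qquad b=\min\{1,y(x_{2,1})\}.
\]
Choose $\theta$ uniformly from $[0,1)$. Let $L$ be the set consisting of $x_{3,1},\dots,x_{n,1}$, of $x_{1,1}$ if $\theta<a$, and of $x_{2,1}$ if $\theta\ge1-b$. Then $\PP(x\in L)\le y(x)$ for every literal $x$.

For $v\in\{0,1\}^n$ let $p_v=\PP(L\cap T_v=\emptyset)$. We have
\[
p_0=1,\qquad p_{e_1}=1-a,\qquad p_{e_2}=1-b,\qquad p_{e_1+e_2}=\max\{0,1-a-b\},
\]
and $p_v=0$ for all other $v$. In every case,
\begin{equation}\label{eq:pv}
p_v=\max\{0,1-y(T_v)\}.
\end{equation}
Now set
\[
B=L\cup\{g_u:u\in U,\ L\cap T_u=\emptyset\}.
\]
If $v\notin U$, then $y(T_v)\ge1$, so $B$ meets $C_v$ with probability one by \eqref{eq:pv}. If $u\in U$, then $B$ meets $C_u$ by construction. Moreover $\PP(g_u\in B)=p_u\le y(g_u)$, by \eqref{eq:pv} and the inequality $y(T_u)+y(g_u)\ge1$. Thus $B$ is the required random cover.

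Conversely, suppose that some point of $U$ has three neighbors in $U$. We may assume that $0,e_1,e_2,e_3\in U$. Define a weight $w$ as follows.
\begin{itemize}
\item The literals $x_{1,1},x_{2,1},x_{3,1}$ have weight $1$.
\item The literals $x_{i,1}$ with $i>3$, and the guards $g_0,g_{e_1},g_{e_2},g_{e_3}$, have weight $0$.
\item All other vertices have weight $2$.
\end{itemize}
A maximal clique with no vertex of weight $0$ contains at least two of the three vertices of weight $1$. Hence $\nu_w^*\le3/2$. A set of total weight at most $1$ contains no vertex of weight $2$, and it omits $x_{i,1}$ and $x_{j,1}$ for some $1\le i<j\le3$. It therefore misses $C_{e_i+e_j}$. Hence $\tau_w\ge2$, and $\cl(G_U)$ is not ideal by Lemma~\ref{lem:ideal}(c).
\end{proof}

\section{Counterexamples to the conjecture}\label{sec:counter}

We first record the obstruction to the max-flow min-cut property. We then apply it to two sets $U$ which satisfy the condition of Theorem~\ref{thm:ideal}.

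\begin{Lemma}\label{lem:antipodal}
Suppose that $U$ contains a point of every antipodal pair, and that $U$ contains no facet $\{v:v_i=c\}$ of the cube. Let $w$ be $1$ on the literals and $0$ on the guards of $G_U$. Then $\nu_w(G_U)=1$ and $\tau_w(G_U)=2$.
\end{Lemma}
\begin{proof}
A $w$-packing consists of pairwise disjoint cliques $T_v$ with $v\notin U$. Such points $v$ exist. The sets $T_v$ and $T_{v'}$ are disjoint only when $v$ and $v'$ are antipodal, so $\nu_w=1$.

Since $U$ contains no facet, every literal is avoided by some $T_v$ with $v\notin U$. A cover must therefore contain at least two literals. As $P_1$ is a cover, $\tau_w=2$.
\end{proof}

\subsection{A counterexample on ten vertices}
We call a point of the cube \textit{odd} or \textit{even} according to the parity of its weight, that is, of its number of nonzero coordinates.

\begin{Theorem}\label{thm:ten}
Let $U$ be the set of points of odd weight in $\{0,1\}^3$, let $\Gamma=G_U$, and let $I=I(\Gamma)$. Then $\Gamma$ is a perfect graph on ten vertices, and $\cl(\Gamma)$ is ideal but not Mengerian. More precisely, if $m$ is the product of the six variables of $K_{2,2,2}$, then for every $s\ge2$,
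\[
I^{(s)}=\overline{I^s}=I^s+mI^{s-2}\ne I^s .
\]
\end{Theorem}

Explicitly, denote the variables of $x_{1,0},x_{2,0},x_{3,0}$ by $a,b,c$, those of $x_{1,1},x_{2,1},x_{3,1}$ by $a',b',c'$, and those of the guards by $g_1,\dots,g_4$. Then $m=aa'bb'cc'$ and
\[
I=\langle abc,\ ab'c',\ a'bc',\ a'b'c,\ a'bc\,g_1,\ ab'c\,g_2,\ abc'g_3,\ a'b'c'g_4\rangle .
\]

\begin{proof}
The graph is perfect by Proposition~\ref{prop:perfect}. No two odd points are neighbors, so $\cl(\Gamma)$ is ideal by Theorem~\ref{thm:ideal}. Hence $I^{(s)}=\overline{I^s}$ by Lemmas~\ref{lem:ideal} and~\ref{lem:dict}. Antipodal points of $\{0,1\}^3$ have opposite parity, and every facet contains an even point. By Lemma~\ref{lem:antipodal}, $m\in I^{(2)}\setminus I^2$. Thus $\cl(\Gamma)$ is not Mengerian, and $I^s+mI^{s-2}\subseteq I^{(s)}$.

The monomial $m(abc)^{s-2}$ has degree $3s$. If it belonged to $I^s$, it would be a product of $s$ cubic generators. Each cubic generator has even degree in $a',b',c'$, while $m(abc)^{s-2}$ has degree three in these variables. So $I^s+mI^{s-2}\ne I^s$.

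It remains to show that $I^{(s)}\subseteq I^s+mI^{s-2}$. Let $z^w\in I^{(s)}$. Since $\nu_w^*\ge s$, there is a fractional $w$-packing $(\lambda_v)_{v\in\{0,1\}^3}$ of value exactly $s$. Choose it so that $\sum_{u\in U}\lambda_u$ is as small as possible.

Two distinct odd points $u,u'$ differ in two coordinates. Exchanging one of these coordinates gives even points $v,v'$ with
\[
\chi_{T_u}+\chi_{T_{u'}}=\chi_{T_v}+\chi_{T_{v'}} .
\]
By minimality, at most one odd point has a positive coefficient. Next, let $u$ be odd, let $\bar u$ be its antipode, and let $v^1,v^2,v^3$ be its neighbors, where $v^i$ differs from $u$ in coordinate $i$. Then
\[
2\chi_{T_u}+\chi_{T_{\bar u}}=\chi_{T_{v^1}}+\chi_{T_{v^2}}+\chi_{T_{v^3}},
\]
so $\lambda_u$ and $\lambda_{\bar u}$ are not both positive. Consequently $\lambda$ is supported either on the four even points, or on $\{u,v^1,v^2,v^3\}$ for some odd $u$.

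Put $\lambda'_v=\lambda_v-\lfloor\lambda_v\rfloor$ and $w'=w-\sum_v\lfloor\lambda_v\rfloor\chi_{C_v}$. Then $w'$ is integral, and $\lambda'$ is a fractional $w'$-packing of some integer value $s'\le3$. It suffices to prove that $z^{w'}\in I^{s'}$, or else that $s'=2$ and $m$ divides $z^{w'}$. This is clear if $s'\le1$, because $w'\ge\chi_{C_v}$ whenever $\lambda'_v>0$. So let $s'\in\{2,3\}$. All coefficients of $\lambda'$ are smaller than one, so at least $s'+1$ of them are positive.

\textbf{Case 1:} $\lambda'$ is supported on the even points. Each literal lies in exactly two of the four corresponding triangles. If $s'=2$, then at least three triangles have positive coefficients. Every literal then has positive load, so $m$ divides $z^{w'}$. If $s'=3$, the load of a literal is $3$ minus the sum of two coefficients, which exceeds $1$. So $m^2$ divides $z^{w'}$. As $m^2$ is the product of the four cubic generators, $z^{w'}\in I^3$.

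\textbf{Case 2:} $\lambda'$ is supported on $\{u,v^1,v^2,v^3\}$. The literal $x_{i,u_i}$ has load $s'-\lambda'_{v^i}>s'-1$, so $w'\ge s'$ on $T_u$. Choose $s'$ of the points $v^i$ with $\lambda'_{v^i}>0$. Their triangles use each literal of $T_u$ at most $s'$ times. They use any other literal at most once, and only if its load is positive. Hence they form a $w'$-packing, and $z^{w'}\in I^{s'}$.
\end{proof}

\begin{Corollary}\label{cor:base}
For every $w\in\NN^{V(\Gamma)}$ we have $\tau_w(\Gamma)\le\nu_w(\Gamma)+1$ and $\tau_w(\Gamma)\le2\nu_w(\Gamma)$.
\end{Corollary}
\begin{proof}
Since $m\in I$, Theorem~\ref{thm:ten} gives $I^{(s)}\subseteq I^{s-1}$ for $s\ge2$. This is the first inequality. It implies the second when $\nu_w\ge1$. If $\nu_w=0$, then the vertices of weight zero form a cover, so $\tau_w=0$.
\end{proof}

\subsection{Failure of the K\H{o}nig property}
The weight in Lemma~\ref{lem:antipodal} vanishes on the guards. The next example shows that zero weights are not essential.

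\begin{Proposition}\label{prop:konig}
Let $\Gamma^+$ be obtained from $\Gamma$ by attaching a pendant vertex $h_u$ to each guard $g_u$. Then $\Gamma^+$ is a perfect graph on fourteen vertices, and $\cl(\Gamma^+)$ is ideal. Its smallest cover has six vertices, but it has at most five pairwise disjoint members.
\end{Proposition}
\begin{proof}
Attaching pendant vertices preserves perfection. The maximal cliques of $\Gamma^+$ are those of $\Gamma$ together with the four edges $\{g_u,h_u\}$.

Let $y\in Q(\cl(\Gamma^+))$. Since $\cl(\Gamma)$ is ideal, it has a random cover $B$ with $\PP(v\in B)\le y(v)$ for all $v\in V(\Gamma)$. By adding guards to $B$ with suitable probabilities, we may arrange that $\PP(g_u\in B)=\min\{1,y(g_u)\}$ for all $u\in U$. Now add $h_u$ whenever $g_u\notin B$. The result is a cover of $\cl(\Gamma^+)$, and it contains $h_u$ with probability $\max\{0,1-y(g_u)\}\le y(h_u)$. So $\cl(\Gamma^+)$ is ideal by Lemma~\ref{lem:ideal}.

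By Lemma~\ref{lem:antipodal}, a cover contains at least two literals. It also contains an end of each of the four pendant edges, so it has at least six vertices. The set $P_1\cup\{g_u:u\in U\}$ is a cover of size six. In a family of pairwise disjoint maximal cliques, at most four contain a guard, and by Lemma~\ref{lem:antipodal} at most one contains no guard.
\end{proof}

\subsection{A counterexample with no \texorpdfstring{$Q_6$}{Q6} minor}
The clutter $Q_6$ has six elements and four members, each of size three. Every element lies in exactly two members, and any two members share exactly one element. Deleting the guards from $\cl(\Gamma)$ leaves a copy of $Q_6$. Among binary clutters, $Q_6$ is the only excluded minor for the max-flow min-cut property~\cite{Sey}. This is not so among ideal clique clutters of perfect graphs.

\begin{Proposition}\label{prop:noQ6}
Let
\[
U=\{1000,\ 0100,\ 0010,\ 0001\}\cup\{1100,\ 1010,\ 0110,\ 1111\}\subseteq\{0,1\}^4 .
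\]
Then $G_U$ is a perfect graph on sixteen vertices. The clutter $\cl(G_U)$ is ideal, is not Mengerian, and has no minor isomorphic to $Q_6$.
\end{Proposition}
\begin{proof}
The six points of $U$ with last coordinate $0$ induce a cycle of length six in the cube. The points $0001$ and $1111$ have no neighbor in $U$. So $\cl(G_U)$ is ideal by Theorem~\ref{thm:ideal}, and $U$ contains no two-dimensional face of the cube. For $v\in\{0,1\}^3$, the point $(v,0)$ lies in $U$ exactly when $v$ is not constant, and $(v,1)$ lies in $U$ exactly when $v$ is constant. Hence $U$ contains a point of every antipodal pair. By Lemma~\ref{lem:antipodal}, $\cl(G_U)$ is not Mengerian.

Suppose that $\D=\cl(G_U)\backslash D/Z$ is isomorphic to $Q_6$. A guard lies in only one maximal clique, so it cannot be an element of $\D$. Thus $D\cup Z$ consists of all guards and exactly two literals.

\textbf{Case 1:} The two literals lie in different pairs. If one of them were in $D$, the other literal of its pair would lie in every member of $\D$, which is impossible. So both are in $Z$. The points $v$ for which $T_v$ contains both literals form a two-dimensional face, and one of them is not in $U$. For this point, $C_v\cap D=\emptyset$ and $|C_v\setminus Z|=2$. This contradicts the fact that all members of $Q_6$ have size three.

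\textbf{Case 2:} The two literals form a pair $P_i$. Each member of $\D$ then contains one literal from each of the other three pairs, so we may view the members as four points of $\{0,1\}^3$. Any two agree in exactly one coordinate, so they form a parity class. As $\D$ is nonempty, some $x_{i,c}$ lies in $Z$.

Consider the four points $v$ of the facet $\{v_i=c\}$ which project to the other parity class. If one of them were outside $U$, then $T_v\setminus Z$ would contain a member of $\D$, which it does not. So $U$ contains four points of the same parity in a common facet. However, the four odd points and the four even points of $U$ are the two sets displayed in the statement, and no coordinate is constant on either set. This is a contradiction.
\end{proof}

\section{Unbounded resurgence via substitution}\label{sec:tower}

In this section we iterate the graph $\Gamma$. Let $G$ be a graph, and let $(F_v)_{v\in V(G)}$ be vertex-disjoint graphs. The graph obtained by \textit{substituting} $F_v$ for each $v$ is the union of the $F_v$, together with all edges between $F_v$ and $F_{v'}$ for every edge $vv'$ of $G$.

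\begin{Lemma}\label{lem:subst}
Let $G'$ be obtained from $G$ by substituting $F_v$ for each $v\in V(G)$. Let $w\in\NN^{V(G')}$, and, restricting $w$ to each $F_v$, put
\[
t(v)=\tau_w(F_v),\qquad f(v)=\nu_w^*(F_v),\qquad p(v)=\nu_w(F_v).
\]
\begin{enumerate}[(a)]
\item We have $\tau_w(G')=\tau_t(G)$, $\nu_w^*(G')=\nu_f^*(G)$, and $\nu_w(G')=\nu_p(G)$.
\item If $\cl(G)$ and all $\cl(F_v)$ are ideal, then so is $\cl(G')$.
\item If $G$ and all $F_v$ are strongly perfect and weakly chordal, then so is $G'$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The maximal cliques of $G'$ are the sets $\bigcup_{v\in C}K_v$, where $C\in\cl(G)$ and $K_v\in\cl(F_v)$ for each $v\in C$.

(a) A set $B$ covers $\cl(G')$ if and only if the vertices $v$ for which $B\cap V(F_v)$ covers $\cl(F_v)$ form a cover of $\cl(G)$. This gives the first equality.

Take a fractional $w$-packing of $\cl(G')$, and replace each clique $\bigcup_{v\in C}K_v$ by $C$. The resulting load at $v$ is the value of the fractional $w$-packing of $\cl(F_v)$ formed by the cliques $K_v$. So this load is at most $f(v)$, and it is at most $p(v)$ if the packing is integral. Hence $\nu_w^*(G')\le\nu_f^*(G)$ and $\nu_w(G')\le\nu_p(G)$.

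Conversely, view a $p$-packing of $\cl(G)$ as a list of cliques with repetitions. At most $p(v)$ terms contain $v$. We can therefore assign to them distinct terms of an optimal $w$-packing of $\cl(F_v)$. Doing this for every $v$ gives a $w$-packing of $\cl(G')$ of the same value.

Finally, let $\lambda$ be a fractional $f$-packing of $\cl(G)$. For each $v$ with $f(v)>0$, divide an optimal fractional $w$-packing of $\cl(F_v)$ by $f(v)$ to get a probability distribution $\pi_v$ on $\cl(F_v)$. If $\lambda_C>0$, give the clique $\bigcup_{v\in C}K_v$ the coefficient $\lambda_C\prod_{v\in C}\pi_v(K_v)$. The total value is that of $\lambda$. The load at $x\in V(F_v)$ is zero if $f(v)=0$, and is at most $f(v)\cdot w(x)/f(v)=w(x)$ otherwise. This proves (a).

(b) By Lemma~\ref{lem:ideal}, $f=t$, and this vector is integral. So $\nu_w^*(G')=\nu_t^*(G)=\tau_t(G)=\tau_w(G')$ for every $w$.

(c) An induced subgraph $H$ of $G'$ is obtained from an induced subgraph $G_0$ of $G$ by substituting induced subgraphs $F'_v$ of the $F_v$. Choose a stable set $A$ meeting all maximal cliques of $G_0$. For each $v\in A$, choose a stable set meeting all maximal cliques of $F'_v$. The union of the latter sets is stable and meets all maximal cliques of $H$.

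Now let $H$ be an induced cycle of length at least five in $G'$, or the complement of one. For each $X\subsetneq V(H)$ with $|X|\ge2$, some vertex of $H$ outside $X$ has both a neighbor and a non-neighbor in $X$. Hence $H$ either lies in a single $F_v$, or meets each $F_v$ at most once and is isomorphic to an induced subgraph of $G$. Both are impossible.
\end{proof}

\begin{Definition}
Let $H_0$ be a single vertex. For $k\ge1$, let $H_k$ be obtained from $\Gamma$ by substituting a copy of $H_{k-1}$ for each of the six literals and a single vertex for each guard. In particular $H_1=\Gamma$.
\end{Definition}

\begin{Theorem}\label{thm:tower}
For every $k\ge1$, the graph $H_k$ is strongly perfect and weakly chordal, $\cl(H_k)$ is ideal, and $I=I(H_k)$ satisfies
\[
I^{(2^k)}\not\subseteq I^2,\qquad \widehat\rho(I)=1,\qquad \rho(I)=2^{k-1}.
\]
\end{Theorem}
\begin{proof}
The first three assertions follow by induction from Proposition~\ref{prop:perfect}, Theorem~\ref{thm:ten}, and Lemma~\ref{lem:subst}. Corollary~\ref{cor:rho} then gives $\widehat\rho(I)=1$.

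Let $w_0=1$ on $H_0$. Define $w_k$ on $H_k$ to be $w_{k-1}$ on each of the six copies of $H_{k-1}$, and $0$ on the four remaining vertices. We claim that
\[
\tau_{w_k}(H_k)=2^k\qquad\text{and}\qquad\nu_{w_k}(H_k)=1 .
\]
This holds for $k=0$. For $k\ge1$, let $\ell$ be the indicator vector of the literals of $\Gamma$. By induction, the vectors in Lemma~\ref{lem:subst} are $t=2^{k-1}\ell$ and $p=\ell$. Lemma~\ref{lem:antipodal} gives $\tau_\ell(\Gamma)=2$ and $\nu_\ell(\Gamma)=1$, and the claim follows. Thus $z^{w_k}\in I^{(2^k)}\setminus I^2$, and $\rho(I)\ge2^{k-1}$.

For the opposite inequality, we first show by induction on $k\ge0$ that
\begin{equation}\label{eq:mult}
\tau_w(H_k)\le2^k\nu_w(H_k)\qquad\text{for all }w\in\NN^{V(H_k)} .
\end{equation}
This is clear for $k=0$. For $k\ge1$, the induction hypothesis gives $t\le2^{k-1}p$ on the literals of $\Gamma$, and $t=p$ on the guards. By Lemma~\ref{lem:subst},
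\[
\tau_w(H_k)=\tau_t(\Gamma)\le2^{k-1}\tau_p(\Gamma)\qquad\text{and}\qquad\nu_w(H_k)=\nu_p(\Gamma).
\]
The second inequality of Corollary~\ref{cor:base} now gives \eqref{eq:mult}. The first inequality of Corollary~\ref{cor:base} gives
\[
\tau_w(H_k)\le2^{k-1}\bigl(\nu_w(H_k)+1\bigr).
\]
Hence $\rho(I)\le2^{k-1}$ by Corollary~\ref{cor:rho}.
\end{proof}

\section{Concluding Remarks}\label{sec:remarks}

\begin{Remark}
The Conforti--Cornu\'ejols conjecture asserts that a clutter is Mengerian if all of its minors have the K\H{o}nig property. It motivated Conjecture~\ref{conj:MOV}, but our examples do not decide it. In each of them the inequality $\nu_w<\tau_w$ already occurs for a weight with values in $\{0,1\}$, so each has a minor without the K\H{o}nig property.
\end{Remark}

\begin{Remark}
Although $\tau_w/\nu_w$ is unbounded on the graphs $H_k$, they always have optimal fractional packings which are half-integral. Indeed, for $I=I(\Gamma)$ we have $m^2\in I^4$. By Theorem~\ref{thm:ten}, the square of any monomial in $I^{(s)}$ therefore lies in $I^{2s}$. That is, $\nu_{2w}(\Gamma)=2\tau_w(\Gamma)$ for every integral $w\ge0$. By Lemma~\ref{lem:subst}(a) and induction, the same holds for every $H_k$.
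\end{Remark}

This suggests a weaker form of Conjecture~\ref{conj:MOV}, which we have not been able to decide.

\begin{Question}
Let $G$ be a perfect graph such that $\cl(G)$ is ideal. Is $\nu_{2w}(G)=2\tau_w(G)$ for every $w\in\NN^{V(G)}$?
\end{Question}

\end{document}
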